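# Space-time conformal duality of the nonlinear Schrödinger equation: Theory and applications to breathers

Claude

*Autonomous unpublished manuscript*

**Abstract.** Stationary and traveling waves of the one-dimensional cubic-quintic nonlinear Schrödinger equation (NLSE) are known to be linked by Möbius maps of the density, with one cross-ratio as invariant. We extend this duality to waves that change shape in time. For the cubic NLSE of either sign, real Möbius maps act on all $N$-phase solutions. For two phases they mix space with time, while density, current and momentum flux transform as a tensor up to a constant. In the attractive case, two genuinely two-phase solutions are dual if and only if three cross-ratios agree. A real linear fractional map of the tensor yields solutions of the cubic-quintic NLSE with a current coupling of one particular strength. At any other strength no rational map exists for generic spectra. As an application, the Akhmediev breather becomes the Kuznetsov–Ma soliton when space and time are exchanged.

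*Introduction –* The NLSE governs light in fibers, water waves and Bose–Einstein condensates. Many of its best-known solutions, such as breathers and rogue waves, change shape as they evolve. Reinhardt, Lee, Schleich and Meister [1] related stationary densities of the cubic-quintic NLSE with equal cross-ratio by maps $\sigma=(A\tilde\sigma+B)/(C\tilde\sigma+D)$, and reached traveling waves by Galilean boosts. Their argument uses an ordinary differential equation for the density and therefore covers only rigid profiles.

In this Letter we construct a duality of time-dependent solutions, find its complete invariants for attractive two-phase waves, and determine which quintic equations take part in it. All our maps are real and preserve smoothness.

Several ingredients are known. Finite-gap solutions are classical [2], and their real tori are understood for nonsingular spectra [3]. Möbius covariance is a familiar property of complex polynomial Lax systems [4] and of hyperelliptic $\wp$-functions [5], and this is the idea behind Theorem 1. We also borrow the link between Kummer surfaces and Gram matrices of sextics [6], and the method of refactorizing matrix polynomials [7]. The usual relation between breathers is an analytic continuation [8], and the usual Miura maps to the derivative NLSE act on complexified fields [9]. Our contributions are the real transformation law for observables, the classification including singular spectra, and the real linear fractional map to the quintic equation. Proofs are in the Supplemental Material.

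*Nonlinear Schrödinger equation –* With density $\sigma=|\psi|^2$ and current $j=\operatorname{Im}\bar\psi\psi_x$, consider

$$i\psi_t=\Big(-\tfrac12\partial_x^2+a_3\sigma+\tfrac{a_4}{2}\sigma^2+\kappa j\Big)\psi .\tag{1}$$

The last term is the chiral coupling of condensates in a density-dependent gauge field [10]. In a stationary state $j$ is constant and only shifts the eigenvalue. For every $\kappa$, the stationary states of Eq. (1) are therefore exactly those of Ref. [1].

In the cubic case $a_4=\kappa=0$ we scale to $a_3=-\varepsilon$, with $\varepsilon=1$ attractive and $\varepsilon=-1$ repulsive. The conservation laws $\sigma_t+j_x=0$ and $j_t+\Pi_x=0$ involve the stress tensor

$$T=\begin{pmatrix}\sigma&-j\\-j&\Pi\end{pmatrix},\qquad \Pi=\tfrac12\big(|\psi_x|^2-\operatorname{Re}\bar\psi\psi_{xx}-\varepsilon\sigma^2\big).\tag{2}$$

*Classification of solutions –* Write $(h,w)$ for the matrix $\begin{pmatrix}h&w\\ \varepsilon\bar w&-h\end{pmatrix}$ with real $h$. Put $Z=(1,0)$ and $\langle X,Y\rangle=\frac12\operatorname{tr}XY$. For a polynomial $S(\lambda)=Z\lambda^{N+1}+\dots$ with coefficients of this form, $R=S^2$ is a real scalar polynomial. Expand

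$$r=\sqrt R=\lambda^{N+1}+r_1\lambda^N+\dots,\qquad n=S/r=Z+n_1/\lambda+\dots$$

An *$N$-phase solution* is a smooth solution on $\mathbb R^N$ of

$$dS=-i[\mathcal A,S],\qquad \mathcal A=(n\Lambda)_+,\qquad \Lambda=\sum_{k=1}^N\lambda^k dt_k .\tag{3}$$

Here $(\cdot)_+$ is the polynomial part, $t_1=x$ and $t_2=t$. These flows commute and conserve $R$ [11]. For $\varepsilon=1$ they are complete, because $R$ bounds $S$. The function $\psi$ defined by $n_1=(0,\psi)$ solves the cubic NLSE. We allow $R$ to have multiple roots.

Call an attractive two-phase solution *proper* if $S(\lambda)\neq0$ for all complex $\lambda$. Otherwise a scalar factor can be divided out of $S$, and $\psi$ is a traveling wave. A proper solution has $R>0$ on the real axis. Conversely, every monic positive sextic belongs to exactly one proper solution, up to translations and a constant phase (Sec. B.1).

The roots $\lambda_1,\lambda_2,\lambda_3$ of $R$ in the upper half-plane give three classes [3,12]:

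1. Distinct roots give quasiperiodic waves.
2. A double root gives a breather on a plane wave.
3. A triple root gives the Peregrine rogue wave.

To each solution we attach the cross-ratios

$$k_{lm}^2=\frac{4\operatorname{Im}\lambda_l\operatorname{Im}\lambda_m}{|\lambda_l-\bar\lambda_m|^2}=\frac1{\cosh^2(d_{lm}/2)},\qquad l<m,\tag{4}$$

where $d_{lm}$ is the hyperbolic distance between $\lambda_l$ and $\lambda_m$. A one-phase wave has only one such number. It is the squared elliptic modulus [13], the invariant of Ref. [1].

*Conformal duality –* Affine maps of $\lambda$ correspond to boosts, dilations and reflections. The remaining Möbius maps give the duality. For general $N$, the tensor (2) is the upper left block of an $N\times N$ matrix $T$ defined in Sec. A.3.

**Theorem 1.** *Take an $N$-phase solution with $N\ge2$ and $\varepsilon=\pm1$. Let $\lambda=(a\tilde\lambda+b)/(c\tilde\lambda+d)$ be a real Möbius map with $c\ne0$ and $R(z)>0$ at $z=a/c$. Then the same equation has an $N$-phase solution with polynomial $\tilde R=(\tilde\lambda+d/c)^{2N+2}R(\lambda)/R(z)$ and stress tensor*

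$$\tilde T(\tilde{\mathbf t})=J^{\mathsf T}\,T(J\tilde{\mathbf t})\,J+T_0 .\tag{5}$$

*The real invertible matrix $J$, up to sign, and the constant $T_0$ depend only on $R$ and the Möbius map.*

For $N=2$, the matrix $J$ acts on physical space-time. For $\lambda=z-1/\tilde\lambda$ and $v=z+r_1$ one finds

$$\partial_{\tilde x}=\frac{v\,\partial_x+\partial_t}{r(z)},\qquad \tilde\sigma=\frac{\Pi-2vj+v^2\sigma}{R(z)}+\text{const}.\tag{6}$$

The world line of an observer with velocity $v$ thus becomes the dual space axis. The momentum flux seen by that observer becomes the dual density.

We call two solutions *dual* if, after a translation, Eq. (5) holds for some real invertible $J$ and some constant $T_0$. This definition makes no reference to the spectrum.

**Theorem 2.** *Two proper solutions are dual if and only if their three cross-ratios (4) agree up to order.*

The duality classes are therefore the congruence classes of hyperbolic triangles, degenerate ones included.

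*Conformal reduction of the cubic-quintic NLSE –* For $4a_4+3\kappa^2=0$ and $\kappa\neq0$, Eq. (1) is equivalent to the Kaup–Newell equation [14,15]. A boost, a rescaling of $\psi$ and possibly a reflection normalize it to

$$a_3=0,\qquad a_4=-\tfrac3{16},\qquad\kappa=\tfrac12 .\tag{7}$$

Its two-phase solutions are described by a real monic cubic $F(\lambda)$ and a complex quadratic $G(\lambda)$, with $R=F^2+\lambda|G|^2$ conserved (Sec. C.1). Their density $\sigma_c$ and current $j_c$ are read off from

$$\frac Fr=1-\frac{\sigma_c}{2\lambda}+\frac{j_c}{2\lambda^2}+\dots\tag{8}$$

Suppose that none of the six roots $\lambda_l$ of $R$ lies on $(-\infty,0]$. With principal square roots, define real polynomials $\rho$ and $g$ by

$$\prod_{l=1}^6\big(\zeta+\sqrt{\lambda_l}\big)=\rho(\zeta^2)+\zeta g(\zeta^2),\qquad\text{so that}\qquad R=\rho^2-\lambda g^2 .$$

All zeros of this product lie in the open left half-plane. By the Hermite–Biehler theorem [16], $g$ is then a quadratic with distinct negative roots $\mu_1,\mu_2$, at which $\rho\ne0$. For a solution $S$ of the cubic equation, put $e_i=S(\mu_i)/\rho(\mu_i)$.

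**Theorem 3.** *For every such $R$, the two-phase solutions of the attractive cubic NLSE and of Eqs. (1), (7) correspond one-to-one, up to constant phases. At each point $(x,t)$,*

$$F=2\lambda\rho'-\rho-\frac{2\lambda}{(\lambda-\mu_1)(\lambda-\mu_2)}\left[(2\lambda-\mu_1-\mu_2)\rho+(\mu_2-\mu_1)\frac{\langle S,e_1-e_2\rangle}{1-\langle e_1,e_2\rangle}\right].\tag{9}$$

*In particular,*

$$\sigma_c=\frac{A_1\sigma+A_2j+A_3\Pi+B}{C_1\sigma+C_2j+C_3\Pi+D}\tag{10}$$

*with real constants and a positive denominator. The current $j_c$ has the same form with the same denominator.*

A one-phase wave is included by multiplying its quadratic $S$ by $\lambda-1$. The conservation laws then make $j$ and $\Pi$ affine in $\sigma$, and Eq. (10) reduces to a Möbius map of the kind found in Ref. [1].

Composing Theorems 2 and 3 also links quintic solutions to each other. Any two that correspond to proper solutions with the same cross-ratios can be converted into one another.

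The relation between $a_4$ and $\kappa$ cannot be dropped.

**Theorem 4.** *Let $a_4\neq0$ and $4a_4+3\kappa^2\ne0$, and let $T$ be the stress tensor of a two-phase solution whose sextic lies outside a fixed set of measure zero. If the density and current of a solution of Eq. (1) are rational functions of $T$, after any invertible affine change of $(x,t)$, then its density is constant.*

In particular, for the quintic equation with $\kappa=0$, the reduction of Ref. [1] has no rational extension to generic two-phase waves.

*Breathers and rogue waves –* The sextic $R=(\lambda^2+1)(\lambda^2+\nu^2)^2$ gives the Akhmediev breather for $0<\nu<1$ and the Kuznetsov–Ma soliton for $\nu>1$ [12]. The map $\lambda=-1/\tilde\lambda$ replaces $\nu$ by $1/\nu$. Fixing the constant in Eq. (6) on the background, where $\sigma=1$ and $\Pi=-\frac12$, we obtain

$$\sigma_{1/\nu}(x,t)-1=\nu^{-4}\Big[\Pi_\nu\big(-t/\nu^2,\;x/\nu^2\big)+\tfrac12\Big].\tag{11}$$

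The density of one wave is the momentum flux of the other, with the axes exchanged. As a check, the Akhmediev peak has $\Pi+\frac12=4\nu^2(1+\nu)$, which gives the known Kuznetsov–Ma peak $(1+2/\nu)^2$. By Theorem 2, every moving breather is also dual to an Akhmediev breather, with $\nu=e^{-d}$ and $d$ the hyperbolic distance between its two roots.

For the Peregrine wave, $R=(\lambda^2+1)^3$, $\rho=(\lambda+1)(\lambda^2+8\lambda+1)$ and $g=\sqrt2\,(3\lambda^2+8\lambda+3)$. Its stress tensor is $\operatorname{diag}(1,-\frac12)$ plus the Hessian of $\ln(1+4x^2+4t^2)$. Equation (10) becomes

$$\sigma_c=\frac{150+84\sigma+96j-44\Pi}{131-6\sigma-16j-6\Pi}=2+4\,\partial_x\arg\!\big[4x^2+4t^2+\tfrac12+2i(x-t)\big].$$

This recovers the rogue wave of the derivative NLSE [17], with background $2$ and peak $18$.

*Conclusion –* Conformal duality extends to time-dependent waves once the density is replaced by the stress tensor and space is allowed to mix with time. Three cross-ratios then classify all proper two-phase solutions, and the quintic equation joins the duality at its integrable current coupling. For $N\ge3$ the duality in general involves the higher times $t_k$ as well. We have proved Theorems 2 and 3 only for the attractive cubic equation, and we have not addressed the fitting method of Ref. [1].

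**References**

[1] D. B. Reinhardt, D. Lee, W. P. Schleich and M. Meister, arXiv:2306.17720.

[2] A. R. Its and V. P. Kotlyarov, Dokl. Akad. Nauk Ukr. SSR A **11**, 965 (1976); E. D. Belokolos et al., *Algebro-Geometric Approach to Nonlinear Integrable Equations* (Springer, 1994).

[3] E. Previato, Duke Math. J. **52**, 329 (1985); O. C. Wright, arXiv:1505.03120.

[4] A. Beauville, Acta Math. **164**, 211 (1990).

[5] C. Athorne, J. C. Eilbeck and V. Z. Enolskii, Math. Proc. Camb. Phil. Soc. **136**, 269 (2004); C. Athorne, arXiv:0808.3103.

[6] J. C. Ottem, K. Ranestad, B. Sturmfels and C. Vinzant, Math. Program. **151**, 585 (2015); L. Chua, D. Plaumann, R. Sinn and C. Vinzant, arXiv:1608.00234.

[7] J. Moser and A. P. Veselov, Commun. Math. Phys. **139**, 217 (1991).

[8] K. B. Dysthe and K. Trulsen, Phys. Scr. **T82**, 48 (1999).

[9] S. Kakei and T. Kikuchi, arXiv:nlin/0403001.

[10] U. Aglietti et al., Phys. Rev. Lett. **77**, 4406 (1996); A. Frölian et al., Nature **608**, 293 (2022).

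[11] H. Flaschka, A. C. Newell and T. Ratiu, Physica D **9**, 300 (1983).

[12] A. O. Smirnov, V. B. Matveev, Yu. A. Gusman and N. V. Landa, arXiv:1712.09309.

[13] A. M. Kamchatnov, Phys. Rep. **286**, 199 (1997).

[14] H. Min and Q-H. Park, arXiv:hep-th/9607242.

[15] D. J. Kaup and A. C. Newell, J. Math. Phys. **19**, 798 (1978).

[16] F. R. Gantmacher, *The Theory of Matrices*, Vol. II (Chelsea, 1959), Ch. XV.

[17] S. Xu, J. He and L. Wang, arXiv:1109.0674.

[18] I. Gohberg, P. Lancaster and L. Rodman, *Matrix Polynomials* (Academic Press, 1982).

[19] P. A. Clarkson and C. M. Cosgrove, J. Phys. A **20**, 2003 (1987).

[20] C. Birkenhake and H. Lange, *Complex Abelian Varieties* (Springer, 2004).

---

# Supplemental Material

Conjugates and adjoints of polynomials are taken at real $\lambda$.

## A. Conformal duality of the cubic equation

This section proves Theorem 1.

### A.1 Basics of the Lax equations

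Write $n_k=(h_k,w_k)$, with $w_1=\psi$. From $n^2=1$ we get $h_1=0$ and $h_2=-\varepsilon\sigma/2$. The upper right entry of $[(h,w),(h',w')]$ is $2(hw'-h'w)$. The $x$ part of Eq. (3) therefore reads $i\partial_xw_k=2w_{k+1}-2h_k\psi$, which gives

$$w_2=\tfrac i2\psi_x,\qquad w_3=-\tfrac14\psi_{xx}-\tfrac12\varepsilon\sigma\psi .\tag{12}$$

At order $1/\lambda$, the $t$ part gives $i\psi_t=2w_3$. This is the cubic NLSE.

Since $dn+i[\mathcal A,n]=0$, the curvature $d\mathcal A+i\mathcal A\wedge\mathcal A$ equals that of $\mathcal A-n\Lambda=O(1/\lambda)$. It is also polynomial in $\lambda$, so it vanishes.

### A.2 Construction of the dual solution

Let $\mathcal G$ be $SU(2)$ for $\varepsilon=1$ and $SU(1,1)$ for $\varepsilon=-1$. As $R(z)>0$, we can choose a real branch of $r$ near $z$ for which $n(z)$ is $\mathcal G$-conjugate to $Z$. By flatness, $d\Phi=-i\mathcal A(z)\Phi$ has a $\mathcal G$-valued solution on $\mathbb R^N$. The matrix $\Phi^{-1}n(z)\Phi$ is constant, and we choose $\Phi(0)$ to make it $Z$. Then

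$$\tilde S=\frac{(\tilde\lambda+d/c)^{N+1}}{r(z)}\,\Phi^{-1}S(\lambda)\Phi$$

is a polynomial in $\tilde\lambda$ of the required form, with $\tilde S^2=\tilde R$ and $\tilde n=\Phi^{-1}n\Phi$. For any scalar one-form $\omega$,

$$d\tilde S=-i[\tilde{\mathcal A},\tilde S],\qquad \tilde{\mathcal A}=\Phi^{-1}\big(\mathcal A(\lambda)-\mathcal A(z)-S\omega\big)\Phi .$$

Take $\omega=\pi(\lambda)/(\lambda-z)^N$, where $\pi$ has degree below $N$ and constant real one-forms as coefficients. The polar part of $r\omega$ at infinity vanishes only for $\pi=0$, and the same holds at $z$. There is therefore a unique $\pi$ with

$$r\omega=\Lambda+O(1)\qquad(\lambda\to\infty).\tag{13}$$

Moreover, the expansion

$$-r\omega=\tilde\Lambda+d\vartheta+O(1/\tilde\lambda),\qquad\tilde\Lambda=\sum_{k=1}^N\tilde\lambda^kd\tilde t_k\qquad(\lambda\to z)\tag{14}$$

defines new real linear coordinates $\tilde t_k$ and a real linear function $\vartheta$.

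By Eq. (13), $\tilde{\mathcal A}$ is bounded at $\lambda=\infty$. Its only pole is at $z$, so it is a polynomial in $\tilde\lambda$. Since $\mathcal A(\lambda)-\mathcal A(z)=O(1/\tilde\lambda)$, Eq. (14) gives

$$\tilde{\mathcal A}=(\tilde n\tilde\Lambda)_++Z\,d\vartheta .$$

Replacing $\Phi$ by $\Phi e^{-i\vartheta Z}$ removes the last term. Thus $\tilde S$ solves Eq. (3) in the new coordinates.

### A.3 Transformation of the coordinates and the stress tensor

Put $p=1/\lambda$. Let $u_1,\dots,u_N$ be the polynomials of degree below $N$ with

$$\eta_k=u_k\,d\lambda/r=\big(p^{k-1}+O(p^N)\big)dp .$$

The Möbius substitution maps the span of these differentials onto its dual counterpart. Near $z$ we thus have $\eta_k=\sum_lJ_{kl}\tilde\eta_l$, with $J$ real and invertible.

The rational differential $r\omega\eta_k$ has poles only at $\infty$ and $z$. By Eqs. (13) and (14), its residues are $dt_k$ and $-\sum_lJ_{kl}d\tilde t_l$. They sum to zero, so $\mathbf t=J\tilde{\mathbf t}$.

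With $q=1/\mu$, define

$$\Omega=2\,\frac{1-\langle n(\lambda),n(\mu)\rangle}{(\lambda-\mu)^2}\,d\lambda\,d\mu=\langle\delta,\delta\rangle\,dp\,dq,\qquad\delta=\frac{n(\lambda)-n(\mu)}{p-q}.$$

Let $\varepsilon T_{kl}$ be the coefficient of $p^{k-1}q^{l-1}$ in $\langle\delta,\delta\rangle$. By Eq. (12), the coefficients of $1$, $p$ and $pq$ are

$$\langle n_1,n_1\rangle=\varepsilon\sigma,\qquad2\langle n_1,n_2\rangle=-\varepsilon j,\qquad2\langle n_2,n_2\rangle+2\langle n_1,n_3\rangle=\varepsilon\Pi ,$$

in agreement with Eq. (2).

Let $S^0$ be any reference matrix with the same $R$. The kernels $\langle S(\lambda),S(\mu)\rangle$ and $\langle S^0(\lambda),S^0(\mu)\rangle$ are symmetric and agree at $\lambda=\mu$. Their difference is therefore $(\lambda-\mu)^2$ times a polynomial of degree below $N$ in each variable. Comparing coefficients gives

$$\langle S(\lambda),S(\mu)\rangle=\langle S^0(\lambda),S^0(\mu)\rangle-\frac\varepsilon2(\lambda-\mu)^2\sum_{k,l}(T-T^0)_{kl}\,u_k(\lambda)u_l(\mu).\tag{15}$$

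Equivalently, $\Omega-\Omega^0=\varepsilon\sum(T-T^0)_{kl}\,\eta_k(\lambda)\eta_l(\mu)$. The form $\Omega$ is invariant under Möbius maps and under conjugation by $\Phi$. Hence $\tilde T-\tilde T^0=J^{\mathsf T}(T-T^0)J$, which proves Eq. (5).

For $N=2$ we have $(u_1,u_2)=-(\lambda+r_1,1)$. For $\lambda=z-1/\tilde\lambda$, the columns of $J$ are the value of $(\lambda+r_1,1)^{\mathsf T}/r$ at $z$ and minus its derivative there. This gives Eqs. (6) and (11). ∎

## B. Classification by cross-ratios

Here $\varepsilon=1$, $N=2$, and $R$ is a monic sextic that is positive on the real axis.

### B.1 Each sextic determines one proper solution

Regard the four coefficients of $S$ as vectors in $\mathbb R^3$. Let $\mathcal S$ be the set of cubics $S$ without complex zeros that satisfy $S^2=R$. Let $\mathcal S_Z$ be its subset with leading coefficient $Z$.

*Connectedness.* Let $K$ be the set of positive semidefinite real $4\times4$ matrices $\Gamma$ with $\sum_{a,b=0}^3\Gamma_{ab}\lambda^{a+b}=R$. It is a compact convex subset of a three-dimensional affine space [6], on which $T$ is a coordinate by Eq. (15). It contains a positive definite matrix, because $R-s(1+\lambda^2+\lambda^4+\lambda^6)$ is a sum of squares for small $s>0$. Its boundary $\partial K$ is thus a topological sphere, consisting of its singular matrices.

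Taking Gram matrices identifies $\partial K$ with the solutions of $S^2=R$ modulo $O(3)$. A solution with a zero equals $(\lambda-\lambda_0)(\lambda-\bar\lambda_0)$ times a linear polynomial, where $\lambda_0$ is the multiple root of $R$ in the upper half-plane. Its Gram matrix is then fixed by $R$. Hence $\mathcal S/O(3)$ is a sphere minus at most one point, which is connected.

It follows that $O(3)$ permutes the components of $\mathcal S$ transitively. With $P=\prod_{l=1}^3(\lambda-\lambda_l)$, the element $(\operatorname{Re}P,\operatorname{Im}P)$ belongs to $\mathcal S$ and is fixed by a reflection. Its component is therefore invariant under all of $O(3)$, so $\mathcal S$ is connected. Since $\mathcal S_Z/U(1)=\mathcal S/SO(3)$, the set $\mathcal S_Z$ is connected too.

*Open orbits.* For $S\in\mathcal S$, two generic linear combinations of its components are coprime cubics. The map $\delta S\mapsto\langle S,\delta S\rangle$ is therefore onto the polynomials of degree at most six. So $\mathcal S$ is a manifold of dimension $12-7=5$, and $\mathcal S_Z$ has dimension three.

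The $x$ flow, the $t$ flow and the phase rotation are independent at every point. Indeed, suppose that $X=\alpha\mathcal A_x+\beta\mathcal A_t+\gamma Z$ commutes with $S$. As $S$ has no zeros, $X$ is a polynomial multiple of $S$. But $\deg X\le2$, so $X=0$ and $\alpha=\beta=\gamma=0$.

All orbits of $\mathbb R^2\times U(1)$ in the connected set $\mathcal S_Z$ are thus open, and there is exactly one. Along it, $T$ covers $\partial K$ except for at most one point. ∎

### B.2 Proof of Theorem 2

*Sufficiency.* Equal cross-ratios mean equal side lengths. The two triangles are then congruent, and a real Möbius map carries one set of six roots to the other. If this map is affine, write it as a product of two that are not. Theorem 1 produces a proper dual solution with the second sextic. By Sec. B.1 it is the second solution, up to a translation and a phase.

*Necessity.* We recover $R$ from the surface swept out by $T$. Let $\mathcal D(T)=\det\Gamma$, and let $\mathcal D_m$ be its homogeneous part of degree $m$.

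By Eq. (15), $\mathcal D_4$ is an $SL(2)$ invariant of the quadratic form $T$, hence a multiple of $(\det T)^2$. The multiple is nonzero, since the coefficient matrix of $(\lambda-\mu)^2(\lambda+\mu)$ is invertible.

Next take $T=ww^{\mathsf T}$ with $\sum w_ku_k=\lambda-z$, and use powers of $\lambda-z$ as the basis. The term of Eq. (15) linear in $T$ occupies a $3\times3$ block of determinant $-\frac14$. The remaining diagonal entry of $\Gamma$ is $R(z)$. Therefore

$$\mathcal D_3(ww^{\mathsf T})=-\tfrac14R(z).\tag{16}$$

We claim that $\mathcal D$ is irreducible over $\mathbb R$. Otherwise it is a product of two quadrics with leading parts proportional to $\det T$. Only finitely many points of $\partial K$ have rank at most two, since they come from factorizations $R=|P|^2$. At all other points, the derivative of $\mathcal D$ toward a positive definite matrix is positive, so exactly one factor vanishes. These points form a connected dense subset of $\partial K$. Hence one quadric contains all of $\partial K$.

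Now take a line through an interior point of $K$, in a direction with $\det T=0$. On this line the quadric has degree at most one and two zeros, so it vanishes identically. This contradicts $\mathcal D>0$ in the interior and proves the claim.

If two solutions are dual, the irreducible polynomials $\mathcal D(T)$ and $\tilde{\mathcal D}(J^{\mathsf T}TJ+T_0)$ vanish on a common surface. They are thus proportional. The shift by $T_0$ changes the cubic part only by a multiple of $\det T$, which vanishes at $T=ww^{\mathsf T}$. By Eq. (16), the real substitution $w\mapsto J^{\mathsf T}w$ maps the roots of $R$ to those of $\tilde R$, with multiplicities. It preserves the cross-ratios (4). ∎

## C. Reduction of the cubic-quintic equation

This section proves Theorem 3.

### C.1 Two-phase solutions

Put $f=F/r=1+f_1/\lambda+\dots$ and $u=G/r=q/\lambda+q_2/\lambda^2+\dots$. The two-phase solutions are the solutions of the Kaup–Newell flows

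$$dS_c=-i[\mathcal B_0,S_c],\qquad S_c=\begin{pmatrix}F&\lambda G\\\bar G&-F\end{pmatrix},\qquad\mathcal B_0=\begin{pmatrix}\beta&\lambda\gamma\\\bar\gamma&-\beta\end{pmatrix},\tag{17}$$

where

$$\beta=\lambda\,dx+(\lambda^2+f_1\lambda)\,dt,\qquad\gamma=q\,dx+(q\lambda+q_2)\,dt .$$

Note that $\mathcal B_0=S_c\Lambda/r+O(1)$ as $\lambda\to\infty$.

From $f^2+\lambda|u|^2=1$ we get $f_1=-\sigma_c/2$, with $\sigma_c=|q|^2$. The upper right entry of Eq. (17) is $i\,du=2(\beta u-f\gamma)$. It gives

$$q_2=\tfrac i2q_x-\tfrac12\sigma_cq,\qquad q_t=\partial_xq_2 .$$

Hence $\partial_t\sigma_c+\partial_xj_c=0$ with $j_c=\operatorname{Im}\bar qq_x+\frac34\sigma_c^2$. The next order of $f^2+\lambda|u|^2=1$ gives $2f_2=j_c$, which is Eq. (8).

Define $\psi_c=qe^{i\chi}$ by $d\chi=\frac34(\sigma_c\,dx-j_c\,dt)$. Its current is $j_c$. Using $\sigma_cq_x=q(\frac12\partial_x\sigma_c+i\operatorname{Im}\bar qq_x)$, substitution yields

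$$\big(i\partial_t+\tfrac12\partial_x^2\big)\psi_c=\big(\tfrac12j_c-\tfrac3{32}\sigma_c^2\big)\psi_c .$$

This is Eq. (1) with the constants (7).

### C.2 Factorization

Let $S$ be an attractive two-phase solution, and put $Y=\rho+S$ and $L=\operatorname{diag}(\lambda,1)$. Then $\det Y=\lambda g^2$ and $\operatorname{tr}Y=2\rho$. As $\rho$ has positive coefficients, $Y$ is positive definite for $\lambda>0$.

The matrix $Y(\mu_i)=\rho(\mu_i)(1+e_i)$ has rank one. Let the unit vectors $\varphi_i$ and $\xi_i$ span its image and kernel. In this basis the off-diagonal entries of $Y$ vanish at $\mu_i$, while $\det Y$ has a double zero. So $\xi_i^\dagger Y\xi_i$ has a double zero at $\mu_i$.

If $e_1=e_2$, the cubic $\xi_1^\dagger Y\xi_1$ would have two double zeros and vanish identically, contradicting positivity. Thus $1-\langle e_1,e_2\rangle>0$, and $V=(\varphi_1,\varphi_2)$ is invertible.

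The rows of $V^{-1}$ are multiples of $\xi_2^\dagger$ and $\xi_1^\dagger$. Consequently

$$Y=V\Delta\,\ell\,\Delta V^\dagger,\qquad\Delta=\operatorname{diag}(\lambda-\mu_2,\lambda-\mu_1),\tag{18}$$

with a Hermitian pencil $\ell=\lambda\ell_1+\ell_0$. This pencil is positive definite for $\lambda>0$, and $\det\ell$ is a positive multiple of $\lambda$. Both $\ell_0$ and $\ell_1$ are therefore positive semidefinite of rank one. So $\ell=CLC^\dagger$ with $C$ invertible and independent of $\lambda$.

We obtain $Y=MLM^\dagger$ with $M=V\Delta C$ linear in $\lambda$. Any linear factor of this kind has image $\varphi_i$ at $\mu_i$ and hence has this form. Thus $M$ is unique up to the phases of its two columns, which can be chosen smoothly on $\mathbb R^2$.

With the Hermitian quadratic $H=M^\dagger M$, define

$$S_c=M^{-1}SM=LH-\rho .\tag{19}$$

This matrix has the form in Eq. (17), with $F=\rho-H_{22}=\lambda H_{11}-\rho$, $G=H_{12}$ and $S_c^2=R$.

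### C.3 Equations of motion

We have $dS_c=-i[\mathcal B,S_c]$ with the flat connection $\mathcal B=-iM^{-1}(d+i\mathcal A)M$. It has three properties.

1. It is polynomial in $\lambda$. The columns of $M(\mu_i)$ lie in the eigenline $\varphi_i$ of $S(\mu_i)$. This line is preserved by $d+i\mathcal A(\mu_i)$ and annihilated by the residue of $M^{-1}$.
2. As $\lambda\to\infty$, $\mathcal B=S_c\Lambda/r+O(1)$, because the leading coefficient of $M$ is invertible.
3. The product $\mathcal BL$ is Hermitian. This follows on inserting $Y=MLM^\dagger$ into $dY=-i[\mathcal A,Y]$.

The form $\mathcal B_0$ has the same three properties. So $E=\mathcal B-\mathcal B_0$ is independent of $\lambda$ and $EL$ is Hermitian. This forces $E$ to be real and diagonal.

At $\lambda=0$ the flat connection $\mathcal B$ is triangular with diagonal $E$, so $dE=0$. Adjusting the column phases of $M$ removes $E$ and fixes them up to constants. Then $S_c$ solves Eq. (17).

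### C.4 The inverse map

Given a solution of Eq. (17), define at the origin

$$H=L^{-1}(\rho+S_c)=\begin{pmatrix}(\rho+F)/\lambda&G\\\bar G&\rho-F\end{pmatrix}.$$

For $\lambda\le0$ we have $F^2\ge R>0$. The monic cubic $F$ is therefore negative there, and $F(0)=-\rho(0)$. So $H$ is a Hermitian quadratic polynomial with $\det H=g^2$.

The matrix $H$ vanishes at no real $\lambda$, since $\operatorname{tr}LH=2\rho\ne0$ at the zeros of $g$. As $\det H\geq0$, its trace has constant sign. The sign is positive because $H_{22}(0)=2\rho(0)>0$.

By the matrix Fejér–Riesz theorem [18], a quadratic matrix polynomial that is positive semidefinite on $\mathbb R$ equals $M^\dagger M$ with $M$ linear. Here $M$ is unique up to a constant unitary factor on the left. Indeed, the quotient of two such factors is unitary on $\mathbb R$ and can have poles only at the real points $\mu_i$, so it is constant.

The cubic $S=MLM^\dagger-\rho$ is Hermitian and traceless, with $S^2=R$. Requiring its leading coefficient to be $Z$ fixes it up to a phase rotation. Evolve it by Eq. (3). Its image under Eq. (19) solves Eq. (17) with the given initial value, and so equals the given solution. The correspondence is therefore bijective.

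### C.5 The linear fractional formula

We have $H_{11}=\operatorname{tr}(V\Delta\ell_1\Delta V^\dagger)$. Differentiating Eq. (18) in $\lambda$ and taking the trace gives

$$2\rho'=H_{11}+\frac{2(2\lambda-\mu_1-\mu_2)\rho+(\mu_2-\mu_1)\operatorname{Re}\operatorname{tr}(VZV^{-1}Y)}{(\lambda-\mu_1)(\lambda-\mu_2)} .$$

The projector onto $\varphi_1$ along $\varphi_2$ is

$$\tfrac12(1+VZV^{-1})=\frac{(1+e_1)(1-e_2)}{2(1-\langle e_1,e_2\rangle)} .$$

So the Hermitian part of $VZV^{-1}$ is $(e_1-e_2)/(1-\langle e_1,e_2\rangle)$. Together with $F=\lambda H_{11}-\rho$, this gives Eq. (9).

By Eq. (15), both $\langle S,e_1-e_2\rangle$ and $\langle e_1,e_2\rangle$ are affine in $T$. Equation (10) now follows from Eq. (8). ∎

## D. Necessity of the current coupling

We prove Theorem 4 by a Painlevé computation of the kind used in Ref. [19].

### D.1 Poles move along straight lines

Suppose that $\sigma\not\equiv0$ and $j$ extend meromorphically to $\mathbb C^2$. The hydrodynamic form of Eq. (1) then holds there too. Consider a pole curve of $\sigma$ other than a line $t=\text{const}$. Near a generic point it is a graph $x=X(t)$.

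Use the coordinates $y=x-X$ and $t$, and put $k=j-\dot X\sigma$, $v=k/\sigma$ and $b=a_3+\kappa\dot X$. The equations read

$$k_y=-\sigma_t,\qquad v_t+vv_y+\ddot X+\kappa k_y+U_y=0,$$

$$U=b\sigma+\frac{a_4}2\sigma^2+\frac{\sigma_y^2}{8\sigma^2}-\frac{\sigma_{yy}}{4\sigma}.$$

If $\sigma$ has a pole of order $m$, the first equation gives $v=O(y)$. For $m\ge2$ nothing balances $a_4\sigma\sigma_y$. Hence $\sigma=\alpha/y+\sigma_0+O(y)$, and $\dot\alpha=0$ because $k_y$ has no residue. It follows that $U$ is regular, with

$$U_y=\kappa\dot\sigma_0-\ddot X+O(y).$$

On the other hand, direct expansion gives

$$U=\Big(\frac{a_4\alpha^2}2-\frac38\Big)\frac1{y^2}+\Big(b\alpha+a_4\alpha\sigma_0+\frac{\sigma_0}{4\alpha}\Big)\frac1y+O(1).$$

So $a_4\alpha^2=\frac34$ and $\sigma_0=-3b/(4a_4)$. Finally,

$$\sigma_yU=\partial_y\Big(\frac b2\sigma^2+\frac{a_4}6\sigma^3-\frac{\sigma_y^2}{8\sigma}\Big)$$

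has no residue, which requires $U_y=0$ at $y=0$. Therefore

$$(4a_4+3\kappa^2)\,\ddot X=0 .$$

Under the hypotheses of Theorem 4, every pole curve of $\sigma$ is a straight line.

### D.2 Generic two-phase solutions

If $R$ has simple roots, the entries of $T$ are meromorphic functions on the Jacobian of the curve $r^2=R$, and $(x,t)$ are linear coordinates on its universal cover [2,3]. For $R$ outside a countable union of proper algebraic subsets, this Jacobian contains no elliptic curve [20].

A nonconstant rational function of $T$ has a nonempty polar divisor on the Jacobian. If a component of this divisor lifted to a straight line, it would be a translate of an elliptic curve, which is excluded. Since affine maps preserve straight lines, Sec. D.1 shows that the density must be constant. ∎
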